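\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,hyperref}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\n}{\mathbf{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{{\bf Solvability of the stationary Navier--Stokes equations with large prescribed divergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary Navier--Stokes system with prescribed divergence $\dv u=g$ describes a viscous flow with distributed sources and sinks, and its existence theory has so far required $g$ to be small. We remove this restriction for the Dirichlet problem in bounded Lipschitz domains, both in the plane and in the three-dimensional axisymmetric class, with arbitrary forces and boundary fluxes. This extends the solution of Leray's problem by Korobkov, Pileckas and Russo from $g=0$ to every $g\in L^2$. We also prove existence for large data in $\R^3$ without any symmetry. Both proofs rest on a weighted energy estimate. In a bounded domain the weight is a first integral of a limiting Euler flow, obtained by conditional expectation. In $\R^3$ it solves a Fokker--Planck equation and gives an explicit bound.
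\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded Lipschitz domain with outer normal $\n$, and let $\nu>0$. We study the system
\begin{equation}\label{eq:ns}
    \left\{\begin{aligned}
        -\nu\Delta u+u\cdot\nabla u+\nabla p&=f&&\text{in }\Omega,\\
        \dv u&=g&&\text{in }\Omega,\\
        u&=a&&\text{on }\partial\Omega,
    \end{aligned}\right.
\end{equation}
with data satisfying
\begin{equation}\label{eq:data}
    f\in H^{-1}(\Omega),\qquad g\in L^2(\Omega),\qquad a\in H^{1/2}(\partial\Omega),\qquad \int_\Omega g\,dx=\int_{\partial\Omega}a\cdot\n\,dS.
\end{equation}
A weak solution is a pair $(u,p)\in H^1(\Omega)\times L^2(\Omega)$ which satisfies the equations in distributions and the boundary condition in the sense of traces. Each condition in \eqref{eq:data} is necessary for a weak solution to exist.

For $g=0$, Leray \cite{Leray} proved existence when the flux of $a$ through every component of $\partial\Omega$ vanishes. The question whether it is enough that the total flux vanishes is known as Leray's problem. Korobkov, Pileckas and Russo \cite{KPR} answered it affirmatively for plane flows and for axisymmetric flows, in $C^2$ domains with sufficiently regular data. Recently Zhang \cite{Zhang} extended their theorems to Lipschitz domains and data in the energy class.

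\subsection{Existence problem with prescribed divergence and main results}

For $g\ne0$ much less is known. Farwig, Galdi and Sohr \cite{FGS3,FGS2} and Farwig and Sohr \cite{FS} solved \eqref{eq:ns} for small data, in classes much wider than \eqref{eq:data}. In three dimensions, Kim \cite{Kim} and Amrouche and Rodr\'iguez-Bellido \cite{ARB} allowed large forces and large boundary values, but kept $g$ and the boundary fluxes small. For shear-thickening fluids no smallness is needed, because the viscous term grows faster than the convective one. This argument stops exactly at the Navier--Stokes case, as Je{\ss}berger and R\r{u}\v{z}i\v{c}ka \cite{JR} point out. To our knowledge the following problem has remained open even for smooth data in a disc, with $a=0$.

\begin{problem}\label{prob}
Does \eqref{eq:ns} have a weak solution for all data satisfying \eqref{eq:data}, with no smallness assumption on $g$?
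\end{problem}

The table summarizes the results for data of arbitrary size.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $g=0$ & arbitrary $g$\\
\hline
bounded plane domain & \cite{KPR,Zhang} & Theorem \ref{thm:plane}\\
\hline
bounded 3D domain, axisymmetric & \cite{KPR,Zhang} & Theorem \ref{thm:axi}\\
\hline
$\R^3$, no symmetry & \cite{Leray} & Theorem \ref{thm:space}\\
\hline
bounded 3D domain, no symmetry & open & open\\
\hline
\end{tabular}
\end{center}

Our first theorem settles Problem \ref{prob} in two dimensions.

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. For all data satisfying \eqref{eq:data}, problem \eqref{eq:ns} has a weak solution. Moreover, if
\begin{equation}\label{eq:M}
    \|f\|_{H^{-1}(\Omega)}+\|g\|_{L^2(\Omega)}+\|a\|_{H^{1/2}(\partial\Omega)}\le M,
\end{equation}
then every weak solution satisfies $\|u\|_{H^1(\Omega)}\le C(\Omega,\nu,M)$.
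\end{theorem}

In $\R^3$ we call a set, function or vector field axisymmetric if it is preserved by all rotations about the $x_3$-axis. Swirl is allowed, and the domain may meet the axis.

\begin{theorem}\label{thm:axi}
Let $\Omega\subset\R^3$ be a bounded axisymmetric Lipschitz domain. For all axisymmetric data satisfying \eqref{eq:data}, problem \eqref{eq:ns} has an axisymmetric weak solution. Under \eqref{eq:M}, every axisymmetric weak solution satisfies $\|u\|_{H^1(\Omega)}\le C(\Omega,\nu,M)$.
\end{theorem}

In the whole space no symmetry is needed and the bound is explicit. We write $\|\cdot\|_q$ for the norm of $L^q$.

\begin{theorem}\label{thm:space}
Let $f,g\in L^{6/5}(\R^3)\cap L^2(\R^3)$ and put $\Lambda=\nu^{-1}\|g\|_{6/5}^{1/2}\|g\|_2^{1/2}$. Then the first two equations of \eqref{eq:ns} have a distributional solution in $\R^3$ with
\begin{equation}\label{eq:space}
    \|\nabla u\|_2^2+\|u\|_6^2\le C\|g\|_2^2+Ce^{C\Lambda}\left(\nu^{-2}\|f\|_{6/5}^2+\nu^{-1}\|f\|_2\|g\|_{6/5}\right),
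\end{equation}
where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
The existence theorems of \cite{KPR,Zhang} are not used in the proofs, which cover $g=0$ as a special case. We do not solve Problem \ref{prob} in bounded three-dimensional domains without symmetry. That case contains the three-dimensional Leray problem.
\end{remark}

\subsection{Motivation from Leray's problem and the Leray--Hopf inequality}

In Leray's problem the sources and sinks lie in the holes of $\Omega$, while in \eqref{eq:ns} they may also lie in the fluid. To see the difference, write $u=A+w$, where $A$ is a fixed field with divergence $g$ and trace $a$. Testing the equation with $w$ produces the quadratic form
\[
    Q(w)=\nu\int_\Omega|\nabla w|^2dx-\int_\Omega A\cdot(\curl w\times w)\,dx.
\]
Suppose that $v$ is a smooth steady incompressible Euler flow which vanishes on $\partial\Omega$, so that $\curl v\times v=-\nabla\Phi$, where $\Phi$ is its Bernoulli function. Then
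\begin{equation}\label{eq:Q}
    Q(v)=\nu\int_\Omega|\nabla v|^2dx-\int_\Omega g\Phi\,dx+\int_{\partial\Omega}\Phi\,a\cdot\n\,dS,
\end{equation}
whatever the choice of $A$. When $g=0$, only the constant values of $\Phi$ on the boundary components enter the last two terms, and these terms vanish if $\partial\Omega$ is connected. The argument of \cite{KPR} starts from these finitely many constants.

When $g\ne0$ the interior values of $\Phi$ matter, and the difficulty appears already in a disc. Take $a=0$, let $v\neq0$ be a compactly supported circular flow, and let $g=N(\Phi-\overline\Phi)$, where $\overline\Phi$ is the mean of $\Phi$. For large $N$ we have $Q(v)<0$ by \eqref{eq:Q}. Thus no choice of $A$ makes $Q$ coercive, and the Leray--Hopf method does not apply.

\subsection{Strategy of the proofs}

Let $\omega=\curl u$. For a smooth solution with $f=0$, the function $H=p+|u|^2/2-\nu g$ satisfies $\nu\Delta H-u\cdot\nabla H=\nu|\omega|^2$. If there is no boundary and $m>0$ solves the adjoint equation
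\begin{equation}\label{eq:FP}
    \nu\Delta m+\dv(mu)=0,
\end{equation}
then formally $\int m|\omega|^2dx=0$, however large $g$ is. So we look for coercivity in a weighted norm. Duality for the Bernoulli function goes back to Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}. The positivity of the kernel of an operator of the form \eqref{eq:FP}, with a compressible drift, was used by \v{S}ver\'ak \cite{Sverak} to show that the tangential part of a self-similar flow is irrotational on $\mathbb{S}^2$. We construct the weight in two ways.

(i) In a bounded domain the test field associated with \eqref{eq:FP} violates the no-slip condition. We use Leray's contradiction argument, in which normalized solutions $v_k$ converge weakly to a nonzero Euler flow $v$. We then test with $e^{-\theta_k}v_k$, where $\theta_k$ is constant on the streamlines of $v_k$. This is a weak form of the Prandtl--Batchelor averaging \cite{Batchelor}. The test field is solenoidal, vanishes on $\partial\Omega$, and annihilates the leading nonlinear term exactly. We show that there are enough such functions to let $\nabla\theta_k$ imitate the flux of $A$, suitably scaled, through almost every streamline of $v$. The resulting inequality forces $v=0$. As in \cite{KPR}, the streamlines are described by the Morse--Sard theorem of Bourgain, Korobkov and Kristensen \cite{BKK}.

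(ii) In $\R^3$ we solve the problem in large balls, with a boundary condition for which $mu+\nu\nabla m$ is an admissible test field. The solution of \eqref{eq:FP} has upper and lower bounds which do not depend on the solenoidal part of $u$, and this gives \eqref{eq:space} directly.

\section{Formulation with vorticity and stream function}\label{sec:form}

In Sections \ref{sec:form}--\ref{sec:axi} we treat the two bounded cases together. The word \emph{symmetric} means axisymmetric if $n=3$, and imposes no condition if $n=2$. Plane vectors are regarded as horizontal vectors in $\R^3$, and we put
\[
    K=e_3\quad(n=2),\qquad K=e_3\times x\quad(n=3).
\]
Let $\Pi=\R^2$ if $n=2$. If $n=3$, let $\Pi$ be the open meridian half-plane with coordinates $\rho=|K|>0$ and $z=x_3$. Symmetric functions are identified with functions on $\Pi$. Fix a ball $B\supset\overline\Omega$ centered at the origin, and set
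\[
    V=\{v\in H^1_0(\Omega;\R^n):\ \dv v=0,\ v\text{ is symmetric}\}.
\]
Elements of $V$ are extended by zero. For $v,\varphi\in V$ and $q_1,q_2\in H^1(\Omega)$, integration by parts gives
\begin{equation}\label{eq:parts}
    \int\nabla v:\nabla\varphi\,dx=\int\curl v\cdot\curl\varphi\,dx,\qquad \int_\Omega v\cdot\nabla(q_1q_2)\,dx=0.
\end{equation}

By the trace theorem and Bogovskii's operator \cite[Chapters II and III]{Galdi}, there is $A\in H^1(\Omega)$ with $\dv A=g$, $A|_{\partial\Omega}=a$ and $\|A\|_{H^1}\le C(\|g\|_2+\|a\|_{H^{1/2}})$. Averaging over rotations makes $A$ symmetric. Define $F\in V'$ by $\langle F,\varphi\rangle=\langle f,\varphi\rangle-\nu\int_\Omega\nabla A:\nabla\varphi\,dx$. For $\lambda\in[0,1]$ we consider $w\in V$ such that $u=A+w$ satisfies
\begin{equation}\label{eq:weak}
    \nu\int\curl w\cdot\curl\varphi\,dx+\lambda\int_\Omega(\curl u\times u)\cdot\varphi\,dx=\lambda\langle F,\varphi\rangle\qquad\text{for all }\varphi\in V.
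\end{equation}

Since $u\cdot\nabla u=\curl u\times u+\nabla|u|^2/2$, by \eqref{eq:parts} the case $\lambda=1$ is the weak form of \eqref{eq:ns} with symmetric test fields. A rotation invariant functional which vanishes on $V$ vanishes on all solenoidal fields in $H^1_0(\Omega)$, again by averaging. De Rham's theorem then supplies the pressure. So the solutions of \eqref{eq:weak} with $\lambda=1$ give exactly the symmetric weak solutions of \eqref{eq:ns}.

Equation \eqref{eq:weak} has the form $w=\lambda T(w)$. The map $T:V\to V$ is continuous and compact, because $u\mapsto\curl u\times u$ is weakly sequentially continuous from $H^1(\Omega)$ to $L^{3/2}(\Omega)$, which embeds compactly in $H^{-1}(\Omega)$. By the Leray--Schauder theorem, Theorems \ref{thm:plane} and \ref{thm:axi} follow from the next proposition.

\begin{proposition}\label{prop:bound}
For every $M>0$ there is $C(\Omega,\nu,M)$ with the following property. If $A$ is symmetric, $\|A\|_{H^1}+\|F\|_{V'}\le M$ and $\lambda\in[0,1]$, then every solution $w\in V$ of \eqref{eq:weak} satisfies $\|\nabla w\|_2\le C(\Omega,\nu,M)$.
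\end{proposition}

We will work with the stream function of a field in $V$.

\begin{lemma}\label{lem:stream}
For $v\in V$ there is a unique $\psi\in W^{1,6}(\R^n)$ such that
\begin{equation}\label{eq:stream}
    \nabla\psi=K\times v,\qquad\psi=0\ \text{outside }B.
\end{equation}
It is symmetric and continuous, depends linearly on $v$, and satisfies $\|\psi\|_\infty+\|\nabla\psi\|_4\le C\|v\|_4$. Moreover $\psi\in W^{2,2}_{\rm loc}(\Pi)$, the set $\psi(\R^n\setminus\Omega)$ is finite, and for $n=3$ the function $\psi$ vanishes on the axis.
\end{lemma}

\begin{proof}
Both $K$ and $v$ are solenoidal, so $\curl(K\times v)=v\cdot\nabla K-K\cdot\nabla v$, which vanishes by symmetry. Hence $\psi$ exists, and it is symmetric by uniqueness. The estimate is Morrey's inequality, and $\nabla\psi\in H^1(\R^n)$ gives the regularity in $\Pi$.

The open set $\R^n\setminus\overline\Omega$ has finitely many components and its closure contains $\partial\Omega$. Since $\psi$ is constant on each component, $\psi(\R^n\setminus\Omega)$ is finite. If $n=3$, mollify $v$ with a radial kernel. The corresponding stream functions are smooth and have zero gradient on the axis, so they vanish there. They converge uniformly to $\psi$.
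\end{proof}

\section{First integrals and compactness argument in plane domains}\label{sec:plane}

We first prove two lemmas on functions which are constant on streamlines. They hold for $n=2$ and $n=3$. We then use them to prove Proposition \ref{prop:bound} in the plane.

\subsection{Approximation and characterization of first integrals}

Let $v\in V$ have stream function $\psi$. Denote by $\mathcal P$ the family of all functions
\[
    \one_W\,h(\psi),\qquad W\subset\R^n\text{ bounded, open and symmetric},\quad h\in C_c(\R),\quad\supp h\cap\psi(\partial W)=\emptyset.
\]
Since $\partial(W\cap W')\subset\partial W\cup\partial W'$, this family is closed under products. Let $\I$ be the $\sigma$-algebra generated by $\mathcal P$. It contains $W\cap\psi^{-1}(E)$ for every such $W$ and every Borel set $E\subset\R\setminus\psi(\partial W)$. We also introduce the finite measure
\[
    d\mu=|\nabla\psi|^2dx\qquad\text{on }\R^n.
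\]

\begin{lemma}[Approximation of first integrals]\label{lem:approx}
Suppose that $v_k\in V$ and $v_k\to v$ in $L^4$. For every bounded $\I$-measurable function $\beta$ there are symmetric functions $\theta,\theta_k\in W^{1,4}(\R^n)$, vanishing outside $B$, such that
\[
    \nabla\theta=\beta\nabla\psi,\qquad v_k\cdot\nabla\theta_k=0,\qquad\theta_k\to\theta\ \text{ in }W^{1,4}(\R^n).
\]
\end{lemma}

\begin{proof}
Let $\psi_k$ be the stream function of $v_k$. By Lemma \ref{lem:stream}, $\psi_k\to\psi$ uniformly and in $W^{1,4}$, and $v_k\cdot\nabla\psi_k=0$. Let $\mathcal T_k$ be the space of symmetric $\theta\in W^{1,4}(\R^n)$ which vanish outside $B$ and satisfy $v_k\cdot\nabla\theta=0$. Then
\[
    \mathcal T=\{\theta\in W^{1,4}(\R^n):\ \operatorname{dist}(\theta,\mathcal T_k)\to0\}
\]
is a closed linear subspace. Let $\mathcal B$ be the vector space of bounded Borel functions $\beta$ such that $\beta\nabla\psi=\nabla\theta$ for some $\theta\in\mathcal T$. It contains the constants, because $\psi\in\mathcal T$. It is closed under bounded pointwise convergence, by dominated convergence and the Poincar\'e inequality in $B$.

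We claim that $\mathcal P\subset\mathcal B$. Let $\one_Wh(\psi)\in\mathcal P$. For large $k$ the compact sets $\psi_k(\partial W)$ and $\supp h$ are disjoint, so $h(\psi_k)=0$ near $\partial W$. The field $\one_Wh(\psi_k)\nabla\psi_k$ therefore vanishes near $\R^n\setminus W$, and in $W$ it is the gradient of a $C^1$ function of $\psi_k$. Hence it is curl-free in all of $\R^n$. As it vanishes outside $B$, it equals $\nabla\theta_k$ for a unique $\theta_k$ vanishing outside $B$, and $\theta_k\in\mathcal T_k$. These gradients converge in $L^4$ to $\one_Wh(\psi)\nabla\psi$, which proves the claim.

By the functional monotone class theorem, $\mathcal B$ contains every bounded $\I$-measurable function.
\end{proof}

The next lemma is a version of Bernoulli's law for Sobolev solutions of the Euler equations; compare \cite{Korobkov,KPR}.

\begin{lemma}[Measurability of first integrals]\label{lem:meas}
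Let $c$ be a symmetric Borel function with $c\nabla\psi\in L^{3/2}(\R^n)$ and $\curl(c\nabla\psi)=0$ in $\mathcal D'(\Omega)$. Then $c$ agrees $\mu$-almost everywhere with an $\I$-measurable function.
\end{lemma}

\begin{proof}
We work in $\Pi$ with two-dimensional Lebesgue measure. Let $D=\Omega\cap\Pi$ and $L_t=\{y\in\Pi:\psi(y)=t\}$. By Lemma \ref{lem:stream}, $L_t$ is a compact subset of $D$ for all but finitely many $t$. Apply Theorem \ref{thm:BKK} on an increasing sequence of rectangles which exhausts $\Pi$. For almost every $t$, the set $L_t$ is then a finite disjoint union of closed embedded $C^1$ curves, and $\tau=\nabla^\perp\psi/|\nabla\psi|$ is a continuous unit tangent field on it. By \eqref{eq:coarea}, a symmetric Borel set which meets almost every $L_t$ in an $\Ha$-null set is $\mu$-null.

We first show that $c$ is constant on each of these curves. The hypothesis says that
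\[
    \int_Dc\,\nabla^\perp\psi\cdot\nabla\zeta=0
\]
for $\zeta\in C^\infty_c(D)$, and by density for all $\zeta\in W^{1,3}$ with compact support in $D$. Replace $\zeta$ by $h(\psi)\zeta$, with $h\in C^1_c(\R)$ and $\zeta\in C^1_c(D)$. The coarea formula gives
\[
    \int_\R h(t)\int_{L_t}c\,\tau\cdot\nabla\zeta\,d\Ha\,dt=0.
\]
It also shows that $c$ is integrable on almost every $L_t$. Letting $\zeta$ run through a countable dense family, we find that for almost every $t$ the inner integral vanishes for all $\zeta\in C^1_c(D)$. Any $C^1$ function on one curve of $L_t$ extends to such a $\zeta$ vanishing near the other curves. So, for almost every $t$, the function $c$ is constant $\Ha$-almost everywhere on each curve of $L_t$.

Let $\mathcal W$ be the countable family of finite unions of open discs with rational centers and radii and with closures in $\Pi$. For $n=3$ we identify these sets with the corresponding solids of revolution. For $W\in\mathcal W$, let $E_W$ be the set of $t\notin\psi(\partial W)$ such that $0<\Ha(W\cap L_t)<\infty$ and $c$ is $\Ha$-almost everywhere equal on $W\cap L_t$ to its mean value $c_W(t)$. After discarding a null set of values $t$, we may assume that $E_W$ and $c_W$ are Borel. Then $S_W=W\cap\psi^{-1}(E_W)$ belongs to $\I$, the function $\one_{S_W}c_W(\psi)$ is $\I$-measurable, and it equals $c$ $\mu$-almost everywhere on $S_W$.

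For almost every $t$, each curve of $L_t$ equals $W\cap L_t$ for some $W\in\mathcal W$ with $\partial W\cap L_t=\emptyset$. Hence the countably many sets $S_W$ cover $\R^n$ up to a $\mu$-null set, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

It remains to prove Proposition \ref{prop:bound} for $n=2$. Steps 1 and 2 are valid in both dimensions, and Step 3 uses $n=2$ only through \eqref{eq:parallel}.

\medskip
\noindent\textbf{Step 1: Passing to an Euler flow}

Suppose that the proposition fails. Then there are solutions $w_k$ of \eqref{eq:weak}, with data $A_k,F_k$ bounded by $M$ and $\lambda_k\in[0,1]$, such that $J_k=\|\nabla w_k\|_2\to\infty$. Put $v_k=w_k/J_k$ and $\omega_k=\curl v_k$, so that $\|\omega_k\|_2=1$. Along a subsequence, $\lambda_k\to\lambda$, and $v_k\to v$ and $A_k\to A$ weakly in $H^1$ and strongly in $L^4$. Write $\omega=\curl v$, and let $\psi,\I,\mu$ be associated with $v$.

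Dividing \eqref{eq:weak} by $J_k$, we obtain, uniformly in $\varphi\in V$,
\begin{equation}\label{eq:scaled}
\begin{aligned}
    \nu\int\omega_k\cdot\curl\varphi\,dx&+\lambda_kJ_k\int(\omega_k\times v_k)\cdot\varphi\,dx\\
    &+\lambda_k\int_\Omega(\omega_k\times A_k+\curl A_k\times v_k)\cdot\varphi\,dx=O(J_k^{-1})\|\nabla\varphi\|_2.
\end{aligned}
\end{equation}
Take $\varphi=v_k$. Since $v_k\times A_k$ converges strongly in $L^2$, the limit is
\[
    \nu=\lambda\int_\Omega A\cdot(\omega\times v)\,dx.
\]
In particular
\begin{equation}\label{eq:nonzero}
    \lambda>0\qquad\text{and}\qquad\omega\not\equiv0.
\end{equation}
Now fix $\varphi$ and divide \eqref{eq:scaled} by $\lambda_kJ_k\to\infty$. This gives
\begin{equation}\label{eq:euler}
    \int(\omega\times v)\cdot\varphi\,dx=0\qquad\text{for all }\varphi\in V.
\end{equation}
By averaging, \eqref{eq:euler} holds for non-symmetric solenoidal $\varphi\in H_0^1(\Omega)$ as well. Therefore $\curl(\omega\times v)=0$ in $\mathcal D'(\Omega)$.

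\medskip
\noindent\textbf{Step 2: Weighted energy inequality}

Let $\beta$ be bounded and $\I$-measurable, take $\theta,\theta_k$ from Lemma \ref{lem:approx}, and put $\varphi_k=e^{-\theta_k}v_k$. Since $\theta_k\to\theta$ in $W^{1,4}$, and hence uniformly, the fields $\varphi_k$ are bounded in $H^1_0(\Omega)$. They are solenoidal because $v_k\cdot\nabla\theta_k=0$. So we may take $\varphi=\varphi_k$ in \eqref{eq:scaled}.

The terms containing $\omega_k\times v_k$ and $\curl A_k\times v_k$ vanish pointwise, since $\varphi_k$ is parallel to $v_k$. Using $\curl\varphi_k=e^{-\theta_k}(\omega_k-\nabla\theta_k\times v_k)$, we are left with
\[
    \nu\int e^{-\theta_k}|\omega_k|^2dx=\int_\Omega e^{-\theta_k}(\lambda_kA_k-\nu\nabla\theta_k)\cdot(\omega_k\times v_k)\,dx+O(J_k^{-1}).
\]
On the right, $\omega_k$ is paired with $e^{-\theta_k}v_k\times(\lambda_kA_k-\nu\nabla\theta_k)$, which converges strongly in $L^2$. On the left we use weak lower semicontinuity. With $X=\lambda\nu^{-1}A\one_\Omega\in L^6(\R^n)$, the result is
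\begin{equation}\label{eq:weighted}
    \int e^{-\theta}|\omega|^2dx\le\int e^{-\theta}(X-\nabla\theta)\cdot(\omega\times v)\,dx.
\end{equation}

\medskip
\noindent\textbf{Step 3: Choosing the weight}

In the plane we have
\begin{equation}\label{eq:parallel}
    \omega=bK\quad\text{almost everywhere, for a symmetric scalar function }b.
\end{equation}
By \eqref{eq:stream}, $b\nabla\psi=\omega\times v\in L^{3/2}$. By Step 1 and Lemma \ref{lem:meas}, $b$ is $\I$-measurable up to a $\mu$-null set.

Let $\xi=X\cdot\nabla\psi/|\nabla\psi|^2$ where $\nabla\psi\neq0$. Then $\xi\in L^2(\mu)$. Let $\beta$ be a finite-valued version of the conditional expectation of $\xi$ with respect to $\I$ and $\mu$. Thus
\begin{equation}\label{eq:cond}
    \int c\,X\cdot\nabla\psi\,dx=\int c\,\beta|\nabla\psi|^2dx
\end{equation}
whenever $c$ is $\I$-measurable up to a $\mu$-null set and $cX\cdot\nabla\psi\in L^1$. For $N\in\mathbb N$, put $\beta_N=\beta\one_{\{|\beta|\le N\}}$, and let $\theta^N$ be the function given by Lemma \ref{lem:approx} with $\nabla\theta^N=\beta_N\nabla\psi$.

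We claim that $\theta^N$ is bounded independently of $N$. Since $\curl(\theta^N\nabla\psi)=\nabla\theta^N\times\nabla\psi=0$, Lemma \ref{lem:meas} applies to $\theta^N$. So for $\kappa\ge0$ we may take $c=\beta_N\one_{\{|\theta^N|>\kappa\}}$ in \eqref{eq:cond}, which gives
\[
    \int_{\{|\theta^N|>\kappa\}}|\nabla\theta^N|^2dx=\int_{\{|\theta^N|>\kappa\}}X\cdot\nabla\theta^N\,dx.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:stamp}, $\|\theta^N\|_\infty\le C_0:=C(B)\|X\|_6$.

Next take $c=e^{-\theta^N}b\,\one_{\{|\beta|\le N\}}$ in \eqref{eq:cond}. This is allowed, because $|X||\omega||v|\in L^1$. We obtain
\[
    \int_{\{|\beta|\le N\}}e^{-\theta^N}X\cdot(\omega\times v)\,dx=\int e^{-\theta^N}\nabla\theta^N\cdot(\omega\times v)\,dx.
\]
Inserting this into \eqref{eq:weighted} with $\theta=\theta^N$ yields
\[
    e^{-C_0}\int|\omega|^2dx\le e^{C_0}\int_{\{|\beta|>N\}}|X||\omega||v|\,dx.
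\]
The right side tends to zero as $N\to\infty$. Hence $\omega\equiv0$, which contradicts \eqref{eq:nonzero}. This proves Proposition \ref{prop:bound} for $n=2$, and with it Theorem \ref{thm:plane}.\qed

\section{Axisymmetric case}\label{sec:axi}

For axisymmetric flows, \eqref{eq:parallel} says that the limit has no swirl. We derive this from a weak form of the classical maximum principle for the angular momentum.

\begin{proof}[Proof of Theorem \ref{thm:axi}]
Suppose that Proposition \ref{prop:bound} fails for $n=3$, and keep the notation of Steps 1 and 2. An axisymmetric field $U\in H^1$ satisfies $K\cdot\nabla U=U\cdot\nabla K=e_3\times U$. Since $\curl K=2e_3$, the formula for the gradient of a scalar product gives
\begin{equation}\label{eq:cartan}
    K\times\curl U=\nabla(U\cdot K),\qquad\text{so that}\qquad(\curl U\times Y)\cdot K=Y\cdot\nabla(U\cdot K)
\end{equation}
for every vector $Y$. Let $\Gamma_k=v_k\cdot K$ and $\Gamma=v\cdot K$. Taking $\varphi=\zeta K$ in \eqref{eq:euler}, with $\zeta\in C_c^\infty(\Omega)$ axisymmetric, we find
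\begin{equation}\label{eq:transport}
    v\cdot\nabla\Gamma=0.
\end{equation}

Fix $\kappa\ge0$ and put $\gamma_k=(\Gamma_k-\kappa)_+$ and $\gamma=(\Gamma-\kappa)_+$. Then $\gamma_k\to\gamma$ weakly in $H_0^1(\Omega)$ and strongly in $L^4$, and $\gamma_kK\in V$. By \eqref{eq:cartan} we have $\omega_k\cdot e_3=\rho^{-1}\partial_\rho\Gamma_k$. Since $\curl(\gamma_kK)=\nabla\gamma_k\times K+2\gamma_ke_3$, it follows that
\[
    \int\omega_k\cdot\curl(\gamma_kK)\,dx=\int|\nabla\gamma_k|^2dx+2\pi\int_\Pi\partial_\rho(\gamma_k^2)\,d\rho\,dz.
\]
The last integral converges absolutely and is zero. Indeed, its part over $\{\rho>\varepsilon\}$ equals $-\int\gamma_k^2(\varepsilon,z)\,dz$, and $\gamma_k^2\le\rho^2|v_k|^2$. As $v_k\in L^2$, this part tends to zero along a sequence $\varepsilon\to0$.

Take $\varphi=\gamma_kK$ in \eqref{eq:scaled}. By \eqref{eq:cartan} and \eqref{eq:parts}, the integral multiplied by $\lambda_kJ_k$ is $\int\gamma_k\,v_k\cdot\nabla\gamma_k\,dx=0$. Therefore
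\[
    \nu\int|\nabla\gamma_k|^2dx+\lambda_k\int_\Omega\gamma_k\big(A_k\cdot\nabla\gamma_k+v_k\cdot\nabla(A_k\cdot K)\big)\,dx=O(J_k^{-1}).
\]
We pass to the limit, using that $\gamma_kA_k$ and $\gamma_kv_k$ converge strongly in $L^2$. By \eqref{eq:parts} and \eqref{eq:transport},
\[
    \int_\Omega\gamma\,v\cdot\nabla(A\cdot K)\,dx=-\int_\Omega(A\cdot K)\,v\cdot\nabla\gamma\,dx=0.
\]
Hence
\[
    \int|\nabla\gamma|^2dx\le\int|X|\,\gamma\,|\nabla\gamma|\,dx.
\]
Testing with $-(-\Gamma_k-\kappa)_+K$ gives the same inequality for $\gamma=(-\Gamma-\kappa)_+$. By Lemma \ref{lem:max}, $\Gamma=0$.

Now \eqref{eq:cartan} shows that $K\times\omega=0$, which is \eqref{eq:parallel}. Step 3 applies without change and contradicts \eqref{eq:nonzero}. This proves Proposition \ref{prop:bound} for $n=3$, and the theorem follows.
\end{proof}

\section{Weighted energy estimate in the whole space}

In this section there is no symmetry assumption, and $C$ denotes absolute constants.

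\subsection{Approximate problem and construction of the weight}

For $U\in H^1(B_R;\R^3)$ with $U\times\n=0$ on $\partial B_R$, we have
\begin{equation}\label{eq:gaffney}
    \|\nabla U\|_2+\|U\|_6\le C\big(\|\curl U\|_2+\|\dv U\|_2\big).
\end{equation}
For $R=1$ this is the classical estimate of \cite[Chapter I, \S3]{GR} together with the Sobolev embedding. By scaling, the constant does not depend on $R$. Thus
\[
    V_R=\{w\in H^1(B_R;\R^3):\ \dv w=0,\ w\times\n=0\text{ on }\partial B_R\}
\]
is a Hilbert space with norm $\|\curl w\|_2$. Let $\phi\in H^2(B_R)\cap H^1_0(B_R)$ solve $\Delta\phi=g$, and put $A=\nabla\phi$. Then $A\times\n=0$ on $\partial B_R$. The energy estimate for $\phi$ and \eqref{eq:gaffney} give
\begin{equation}\label{eq:A}
    \|A\|_2\le C\|g\|_{6/5},\qquad\|A\|_6\le C\|g\|_2.
\end{equation}
We look for $u=A+w$, with $w\in V_R$, such that $\omega=\curl u=\curl w$ satisfies
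\begin{equation}\label{eq:ball}
    \nu\int_{B_R}\omega\cdot\curl\varphi\,dx+\int_{B_R}(\omega\times u)\cdot\varphi\,dx=\int_{B_R}f\cdot\varphi\,dx\qquad\text{for all }\varphi\in V_R.
\end{equation}

The weight is given by the next lemma. Its proof combines the logarithmic estimate for noncoercive equations (see \cite{Droniou}) with the fact that a solenoidal drift drops out of truncation arguments (see \cite{BKNR}).

\begin{lemma}\label{lem:weight}
Let $w\in V_R$ and $u=A+w$. Then \eqref{eq:FP} has a solution $m\in H^2(B_R)$ with $m=1$ on $\partial B_R$, and
\[
    e^{-C\Lambda}\le m\le e^{C\Lambda},\qquad\nu\|\nabla m\|_2\le Ce^{C\Lambda}\|g\|_{6/5}.
\]
\end{lemma}

\begin{proof}
Since $u\in L^6$, the operator $\eta\mapsto-\nu\Delta\eta-\dv(\eta u)$ from $H^1_0(B_R)$ to $H^{-1}(B_R)$ is a compact perturbation of an isomorphism. Its adjoint $-\nu\Delta+u\cdot\nabla$ is injective by Lemma \ref{lem:max}. By the Fredholm alternative, \eqref{eq:FP} has a weak solution $m\in1+H^1_0(B_R)$.

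Let $q\ge0$ be a bounded, compactly supported, piecewise continuous function on $\R$, and test \eqref{eq:FP} with $\int_1^mq(s)\,ds$. The term containing $w$ is the integral of $w\cdot\nabla\int_1^msq(s)\,ds$, which vanishes. Hence $\nu\int q(m)|\nabla m|^2=-\int q(m)\,mA\cdot\nabla m$, and so
\[
    \int q(m)|\nabla m|^2dx\le\nu^{-2}\int q(m)\,m^2|A|^2dx.
\]
For $L>0$ let $\theta=\log\min\{\max\{m,e^{-L}\},e^L\}\in H^1_0(B_R)$. Choose $q(s)=s^{-2}$ when $s>0$ and $\kappa<|\log s|<L$, and $q(s)=0$ otherwise. This shows that $\theta$ satisfies the hypothesis of Lemma \ref{lem:stamp} with $X=\nu^{-1}A\one_{B_R}$. By that lemma and \eqref{eq:A},
\[
    \|\theta\|_\infty\le C\Lambda,\qquad\nu\|\nabla\theta\|_2\le C\|g\|_{6/5}.
\]
For $L>C\Lambda$ the truncation is therefore inactive, so $m=e^\theta$ and both bounds follow.

Finally, $\nu\Delta m=-u\cdot\nabla m-gm\in L^{3/2}$. Elliptic regularity gives $m\in W^{2,3/2}\subset W^{1,3}$. Then $\Delta m\in L^2$, and $m\in H^2(B_R)$.
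\end{proof}

\subsection{Energy estimate and passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Let $u$ solve \eqref{eq:ball}, take $m$ from Lemma \ref{lem:weight}, and put
\[
    \varphi=mu+\nu\nabla m\in H^1(B_R).
\]
This field is solenoidal by \eqref{eq:FP}. On $\partial B_R$ both $u$ and $\nabla m$ are normal, so $\varphi\in V_R$. Pointwise we have
\[
    \nu\,\omega\cdot\curl\varphi=\nu m|\omega|^2-\nu\nabla m\cdot(\omega\times u),\qquad(\omega\times u)\cdot\varphi=\nu\nabla m\cdot(\omega\times u).
\]
The cubic terms cancel, and \eqref{eq:ball} becomes
\[
    \nu\int_{B_R}m|\omega|^2dx=\int_{B_R}f\cdot(mu+\nu\nabla m)\,dx.
\]
By Lemma \ref{lem:weight} and \eqref{eq:gaffney},
\[
    \nu\|\omega\|_2^2\le Ce^{C\Lambda}\Big(\|f\|_{6/5}\big(\|\omega\|_2+\|g\|_2\big)+\|f\|_2\|g\|_{6/5}\Big).
\]
Young's inequality and \eqref{eq:gaffney} now give \eqref{eq:space}, with the norms of $u$ taken over $B_R$.

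As in Section \ref{sec:form}, equation \eqref{eq:ball} reads $w=T(w)$ with $T:V_R\to V_R$ continuous and compact. For $0<\lambda\le1$, the equation $w=\lambda T(w)$ is \eqref{eq:ball} with viscosity $\nu/\lambda$. The right side of \eqref{eq:space} is nonincreasing in the viscosity, so all these solutions are uniformly bounded. The Leray--Schauder theorem gives a solution $u_R$ of \eqref{eq:ball}.

The bound does not depend on $R$. Along a sequence $R\to\infty$, the fields $u_R$ converge weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$ to a field $u$ which satisfies \eqref{eq:space} and $\dv u=g$. We pass to the limit in \eqref{eq:ball} for solenoidal $\varphi\in C^\infty_c(\R^3)$, and recover the pressure by de Rham's theorem.
\end{proof}

\appendix

\section{Level sets of Sobolev functions in the plane}

We use the following part of the Morse--Sard theorem of Bourgain, Korobkov and Kristensen \cite{BKK}. It is also recorded in \cite[Section 2.2]{KPR}.

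\begin{theorem}\label{thm:BKK}
Let $G\subset\R^2$ be a bounded Lipschitz domain and let $\psi\in W^{2,1}(G)$ be continuous on $\overline G$.

{\rm(i)} For every $\varepsilon>0$ there are an open set $E\subset\R$ of measure less than $\varepsilon$ and a function $\widetilde\psi\in C^1(\R^2)$ with the following property. At every $x\in G$ with $\psi(x)\notin E$, the function $\psi$ is differentiable, $\psi(x)=\widetilde\psi(x)$ and $\nabla\psi(x)=\nabla\widetilde\psi(x)\ne0$.

{\rm(ii)} For almost every $t$, the set $\psi^{-1}(t)$ is a finite disjoint union of $C^1$ curves. Each of them is either a simple closed curve in $G$ or a simple arc with endpoints on $\partial G$.
\end{theorem}

In particular, for almost every $t$ the gradient $\nabla\psi$ is continuous and nonzero on $G\cap\psi^{-1}(t)$. We also use the coarea formula for continuous $\psi\in W^{1,1}_{\rm loc}(\Pi)$, see \cite{MSZ}: for every Borel function $c\ge0$,
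\begin{equation}\label{eq:coarea}
    \int_\Pi c\,|\nabla\psi|=\int_\R\int_{\{\psi=t\}}c\,d\Ha\,dt.
\end{equation}

\section{Two maximum principle type lemmas}

Both lemmas are classical. The first is Stampacchia's truncation argument \cite{Stampacchia}, and the second follows the proof of \cite[Theorem 8.1]{GT}. We include the proofs because we apply them to functions which are not known to solve an elliptic equation.

\begin{lemma}\label{lem:stamp}
Let $n\in\{2,3\}$ and $X\in L^2(\R^n)\cap L^6(\R^n)$. Suppose that $\theta\in H^1(\R^n)$ vanishes outside a ball $B$, and that
\[
    \int_{\{|\theta|>\kappa\}}|\nabla\theta|^2dx\le\int_{\{|\theta|>\kappa\}}|X|^2dx\qquad\text{for all }\kappa\ge0.
\]
Then $\|\theta\|_\infty\le C|B|^{1/n-1/6}\|X\|_6$. If $n=3$, then also $\|\theta\|_\infty\le C\|X\|_2^{1/2}\|X\|_6^{1/2}$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $X\neq0$. Put $\delta=1/n-1/6>0$ and
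\[
    \sigma(\kappa)=|\{|\theta|>\kappa\}|,\qquad y(\kappa)=\int(|\theta|-\kappa)_+dx=\int_\kappa^\infty\sigma(s)\,ds.
\]
The Sobolev inequality in $W^{1,1}$ and H\"older's inequality give
\[
    y\le C\sigma^{1/n}\int_{\{|\theta|>\kappa\}}|\nabla\theta|\,dx\le C\sigma^{1/n+1/2}\Big(\int_{\{|\theta|>\kappa\}}|X|^2dx\Big)^{1/2}\le C\|X\|_6\,\sigma^{1+\delta}.
\]
Since $y'=-\sigma$, the derivative of $y^{\delta/(1+\delta)}$ is at most $-\frac{\delta}{1+\delta}(C\|X\|_6)^{-1/(1+\delta)}$ as long as $y>0$. Integrating from $\kappa$ and using the bound on $y(\kappa)$ once more, we obtain
\[
    \|\theta\|_\infty\le\kappa+C\|X\|_6\,\sigma(\kappa)^\delta\qquad\text{for all }\kappa\ge0.
\]
The first claim is the case $\kappa=0$. If $n=3$, then $\delta=1/6$ and
\[
    \kappa\,\sigma(\kappa)^{1/6}\le\|\theta\|_6\le C\|\nabla\theta\|_2\le C\|X\|_2.
\]
The choice $\kappa=\|X\|_2^{1/2}\|X\|_6^{1/2}$ gives the second claim.
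\end{proof}

\begin{lemma}\label{lem:max}
Let $\Gamma\in H^1(\R^3)$ have compact support and let $X\in L^3(\R^3)$. Suppose that
\[
    \int|\nabla\gamma|^2dx\le\int|X|\,\gamma\,|\nabla\gamma|\,dx
\]
for $\gamma=(\pm\Gamma-\kappa)_+$, for both signs and all $\kappa\ge0$. Then $\Gamma=0$.
\end{lemma}

\begin{proof}
Suppose that $S=\operatorname{ess\,sup}\Gamma\in(0,\infty]$. For $0\le\kappa<S$, the function $\gamma=(\Gamma-\kappa)_+$ is nonzero, and its gradient vanishes almost everywhere outside $E_\kappa=\{\kappa<\Gamma<S\}$. The H\"older and Sobolev inequalities give
\[
    \|\nabla\gamma\|_2^2\le C\|X\|_{L^3(E_\kappa)}\|\nabla\gamma\|_2^2.
\]
This is impossible for $\kappa$ close to $S$, because $E_\kappa$ decreases to the empty set as $\kappa\uparrow S$. Hence $\Gamma\le0$, and the same argument applies to $-\Gamma$.
\end{proof}

\end{document}
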